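\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={15cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\spaceP}{\mathcal{P}}
\newcommand{\spaceB}{\mathcal{B}}
\newcommand{\spaceD}{\mathcal{D}}
\newcommand{\spaceQ}{\mathcal{Q}}
\newcommand{\linel}{\mathfrak{L}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title{Transitive Projective Planes and Solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that a finite projective plane with a point-transitive automorphism group must be Desarguesian. We prove this whenever the group is insoluble and, more generally, whenever its Sylow $2$-subgroups are not cyclic. We also determine how the involutions of the group act on any counterexample, and we show that in a transitive plane the point-wise stabilizer of a Baer subplane has order at most $2$.
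\end{abstract}

\section{Background and main results}

Groups and planes in this paper are finite. A group of automorphisms of a projective plane is {\it transitive} if it has a single orbit on points, and a plane is {\it transitive} if it has such a group. The conjecture that every transitive plane is Desarguesian goes back to the theorem of Ostrom and Wagner \cite{oswa}, which settles the $2$-transitive case. Kantor \cite{kantor} dealt with point-primitive groups, apart from regular and Frobenius groups of prime degree.

The strongest results for an arbitrary transitive group $G$ of a non-Desarguesian plane are due to Gill. He showed in \cite{gill07} that $G$ has no subnormal quasi-simple subgroup. In \cite{gill16} he went on to show that the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion, and that there are three possibilities for $G/O(G)$, where $O(G)$ is the largest normal subgroup of odd order. This quotient is a $2$-group; or it is $SL(2,3)$ or $SL(2,3).2$; or it is $SL(2,5)$ or $SL(2,5).2$. The last case left open whether $G$ has to be soluble.

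We exclude the second and third possibilities, as well as the quaternion groups in the first.

\begin{theorema}
Let $G$ be a transitive group of automorphisms of a projective plane $\spaceP$ of order $x$. Then either
\begin{itemize}
\item $\spaceP$ is Desarguesian and $G\geq PSL(3,x)$; or
\item the Sylow $2$-subgroups of $G$ are cyclic. In this case $G$ is soluble, $G/O(G)$ is a cyclic $2$-group, and $O(G)$ is transitive.
\end{itemize}
In particular, the full automorphism group of a transitive non-Desarguesian plane is soluble.
\end{theorema}

Every cyclic $2$-group arises in the second case: the normalizer of a Singer cycle in $P\Gamma L(3,p^{2^k})$, with $p$ prime, is transitive and has cyclic Sylow $2$-subgroups of order $2^k$. Our next theorem says that the $2$-elements of any group in the second case act in the same way as they do in this example. We write $\Fix(X)$ for the set of points and lines fixed by $X$, and we call a set of points an {\it arc} if no three of them are collinear.

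\begin{theoremb}
Let $G$ be a transitive group of automorphisms of a projective plane of order $x$. Assume that $G$ has a cyclic Sylow $2$-subgroup $S$ of order $2^k>1$, and let $z$ be the involution in $S$. Then $x=u^2$, the set $\spaceB=\Fix(z)$ is a subplane of order $u$, and the following hold.
\begin{enumerate}
\item $G=A\rtimes C_G(z)$, where $A$ is abelian of order $u^2-u+1$ and is inverted by $z$. Each point orbit of $A$ is an arc of size $u^2-u+1$ containing exactly one point of $\spaceB$.
\item $G$ has exactly $u^2-u+1$ involutions. Each point and each line is fixed by exactly one of them.
\item $C_G(z)/\langle z\rangle$ acts faithfully and transitively on $\spaceB$.
\item $\Fix(S)$ is a subplane of order $m$, where $x=m^{2^k}$, and $N_G(S)/S$ acts faithfully and transitively on it. If $\alpha$ is a point of $\Fix(S)$, then $G_\alpha=S\times O(G_\alpha)$.
\end{enumerate}
\end{theoremb}

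It follows that the automorphisms of odd order of a transitive non-Desarguesian plane form a transitive subgroup of index at most $\log_2x$ in the full group.

Theorem B has precedents for planes with a Singer group, that is, a group acting regularly on points. The partitions of a cyclic plane of square order into subplanes and into arcs are classical (see \cite{bruck,bosz}). Ho \cite{ho93,ho95} studied the Sylow $2$-subgroups of the multiplier group of a Singer group, and their effect on the Singer group itself. In Theorem B no regular subgroup is assumed.

Our last theorem gives information about groups of odd order as well. It is a counterpart, for Baer subplanes, of Wagner's theorem on perspectivities (Theorem \ref{t:wagner} below).

\begin{theoremc}
In a transitive projective plane, at most one non-trivial automorphism fixes a given Baer subplane point-wise.
\end{theoremc}

These results do not settle the conjecture. The second case of Theorem A includes all Singer groups, and for these the conjecture remains open.

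\section{Overview of the proof}

We start from two known theorems.

\begin{theorem}[Wagner \cite{wagner}]\label{t:wagner}
If a transitive group $G$ of automorphisms of a projective plane of order $x$ contains a non-trivial perspectivity, then the plane is Desarguesian and $G\geq PSL(3,x)$.
\end{theorem}

\begin{theorem}[Gill {\cite[Theorem A]{gill16}}]\label{t:gill}
A transitive group of automorphisms of a non-Desarguesian projective plane has cyclic or generalized quaternion Sylow $2$-subgroups.
\end{theorem}

Theorem \ref{t:gill} builds on \cite{gill07}, and it is the only result we use that depends on the Classification of Finite Simple Groups. Our new ingredient is the following geometric statement, which needs no transitivity.

\begin{theorem}\label{t:framework}
Let $K$ and $V$ be groups of automorphisms of a projective plane. Assume that $K$ fixes a Baer subplane $\spaceB$ point-wise, that $|K|\geq 3$, that $K$ normalizes $V$, and that $C_V(g)=1$ for all $1\neq g\in K$. Let $a\in V$. Then every point of $\spaceB$ which is moved by $a$ lies on a line of $\spaceB$ which is fixed by $a$. In particular, every element of $V$ fixes a point.
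\end{theorem}

We prove this in Section \ref{s:framework}, and we collect standard facts in Section \ref{s:basic}. In Section \ref{s:even} we take an involution $z$ of a transitive group $G$ without perspectivities, and apply Theorem \ref{t:framework} to a semiregular normal subgroup $V$ of $G$. The outcome is that $C_G(z)/\langle z\rangle$ is faithful and transitive on $\Fix(z)$. If the Sylow $2$-subgroups of $G$ are generalized quaternion, then those of this quotient are dihedral, and Theorems \ref{t:wagner} and \ref{t:gill} can be applied to the subplane. This yields Theorem A in Section \ref{s:quaternion}. Theorem B is proved in Section \ref{s:cyclic}, and Theorem C in Section \ref{s:odd}.

\section{Framework results}\label{s:framework}

Automorphisms act on the right, and subplanes always have order at least $2$. A set of points and lines is {\it closed} if it contains the line joining any two of its points and the point common to any two of its lines. Thus $\Fix(X)$ is always closed. The next lemma lists classical facts; see \cite[Chapters 2--4]{dembowski}.

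\begin{lemma}\label{l:classical}
Let $\spaceP$ be a projective plane of order $x$.
\begin{enumerate}
\item An automorphism fixes as many points as lines. A group of automorphisms has as many orbits on points as on lines.
\item If a closed set is not a subplane, then all but at most one of its points are collinear, and all but at most one of its lines are concurrent.
\item A proper subplane of order $m$ satisfies $m^2\leq x$. If $m^2=x$, it is called a Baer subplane, and every point of $\spaceP$ lies on one of its lines.
\item If $z$ is an involution, then $z$ is a perspectivity or $\Fix(z)$ is a Baer subplane.
\end{enumerate}
\end{lemma}

Let $x=u^2$. By parts 2 and 3, a non-trivial automorphism fixes at most $u^2+u+1$ points. Hence, if $g\neq1$ fixes a Baer subplane $\spaceB$ point-wise, then $\Fix(g)=\spaceB$. We call such an element a {\it Baer automorphism}.

\begin{lemma}\label{l:baer}
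Let $g$ be a Baer automorphism of a plane of order $u^2$. If $g$ moves a point $\beta$, then it fixes the line joining $\beta$ and $\beta g$. Moreover the order of $g$ divides $u(u-1)$.
\end{lemma}
\begin{proof}
Some line of $\Fix(g)$ passes through $\beta$, and this line also contains $\beta g$. For the second statement, note that a line of $\Fix(g)$ has $u^2-u$ points outside $\Fix(g)$, and that $\langle g\rangle$ permutes them semiregularly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:framework}]
Let $\alpha$ be a point of $\spaceB$ with $\alpha a\neq\alpha$, and let $\linel$ be the line joining $\alpha$ and $\alpha a$.

Take $1\neq g\in K$. Since $C_V(g)=1$, the element $g$ has $|V|$ conjugates under $V$. They all lie in the coset $gV$, so they fill it. Therefore $ga$ is conjugate to $g$ and is a Baer automorphism. It maps $\alpha$ to $\alpha a$, so it fixes $\linel$ by Lemma \ref{l:baer}.

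Now choose distinct non-trivial elements $g,h\in K$. Both $ga$ and $ha$ fix $\linel$, and hence so does $(ga)(ha)^{-1}=gh^{-1}$. As $\Fix(gh^{-1})=\spaceB$, the line $\linel$ belongs to $\spaceB$. Thus $g$ fixes $\linel$, and so does $a=g^{-1}(ga)$.

We have shown in particular that $a$ fixes a point or a line. By Lemma \ref{l:classical}(1) it fixes a point.
\end{proof}

\begin{corollary}\label{c:kernel}
Let $K$ be a group of automorphisms of a plane of order $u^2$ which fixes a Baer subplane $\spaceB$ point-wise. If $K$ normalizes a group $V\neq1$ of automorphisms which is semiregular on points and has order dividing $u^2-u+1$, then $|K|\leq2$.
\end{corollary}
\begin{proof}
For $1\neq g\in K$, the group $C_V(g)$ acts semiregularly on the $u^2+u+1$ points of $\Fix(g)=\spaceB$. The integers $u^2+u+1$ and $u^2-u+1$ are coprime, so $C_V(g)=1$. If $|K|\geq 3$, then Theorem \ref{t:framework} contradicts the semiregularity of $V$.
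\end{proof}

The use of coprimality to obtain $C_V(g)=1$ is taken from \cite[Section 2]{gill16}, where $g$ is an involution.

\section{Basic results and notation}\label{s:basic}

\subsection{Results on projective planes}

For a plane of order $x$ we put $v=x^2+x+1$. Every prime divisor of $v$ is equal to $3$ or is congruent to $1$ modulo $3$, and $9$ does not divide $v$ (see \cite[p.~33]{kantor}). When $x=u^2$ we have the coprime factorization
$$v=(u^2+u+1)(u^2-u+1).$$
Orbits and semiregularity refer to points unless we say otherwise. By Lemma \ref{l:classical}(1), a transitive group is also transitive on lines, and a semiregular group is also semiregular on lines.

\begin{lemma}[Camina and Praeger {\cite[Theorem 1 and Corollary 1]{campraeg}}]\label{l:faithful}
A normal subgroup of a transitive group of automorphisms of a projective plane is faithful on each of its orbits. In particular, an abelian normal subgroup is semiregular.
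\end{lemma}

We need a version of Theorem \ref{t:gill} which allows the plane to be Desarguesian.

\begin{lemma}\label{l:fourgroup}
If a transitive group $G$ of automorphisms of a plane of order $x$ contains a Klein four-group, then the plane is Desarguesian and $G\geq PSL(3,x)$.
\end{lemma}
\begin{proof}
The plane is Desarguesian by Theorem \ref{t:gill}. Since $P\Gamma L(3,x)/PGL(3,x)$ is cyclic, $G$ contains an involution of $PGL(3,x)$. This involution does not fix a quadrangle point-wise, so it is a perspectivity by Lemma \ref{l:classical}(4). Now apply Theorem \ref{t:wagner}.
\end{proof}

The following well-known characterization of Baer subplanes is used only in Section \ref{s:odd}.

\begin{lemma}\label{l:cover}
Let $\spaceD$ be a closed set in a plane $\spaceQ$ of order $n\geq3$, and assume that every point of $\spaceQ$ outside $\spaceD$ lies on a line of $\spaceD$. Then $\spaceD$ is a Baer subplane of $\spaceQ$, or $\spaceD$ contains all $n+1$ lines through some point.
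\end{lemma}
\begin{proof}
Suppose that $\spaceD$ is a subplane of order $y$. Each point outside $\spaceD$ is on exactly one line of $\spaceD$, so
$$n^2+n+1=(y^2+y+1)(n-y+1).$$
This rearranges to $(n-y)(n-y^2)=0$, as required.

Otherwise some point $\beta$ lies on all the lines of $\spaceD$, with at most one exception. Suppose that a line $\linel$ through $\beta$ is not in $\spaceD$. Apart from $\beta$, the line $\linel$ has at most one point in $\spaceD$, and any further point must be its intersection with the exceptional line. Hence $n+1\leq3$, a contradiction.
\end{proof}

\subsection{Results on groups}

We write $F(X)$ for the Fitting subgroup of a group $X$. For a set of primes $\pi$, we write $\pi'$ for its complement and $O_\pi(X)$ for the largest normal $\pi$-subgroup of $X$. Groups of odd order are soluble \cite{ft}, and a soluble group $X$ satisfies $C_X(F(X))\leq F(X)$. By Burnside's transfer theorem, if $p$ is the smallest prime dividing $|X|$ and the Sylow $p$-subgroups are cyclic, then $X$ has a normal $p$-complement.

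\begin{lemma}\label{l:brauersuzuki}
If $X$ has cyclic or generalized quaternion Sylow $2$-subgroups and $z\in X$ is an involution, then $X=O(X)C_X(z)$.
\end{lemma}
\begin{proof}
The subgroup $O(X)\langle z\rangle$ is normal in $X$, by Burnside's theorem in the cyclic case and by the Brauer--Suzuki theorem \cite{brsu} in the quaternion case. The Frattini argument finishes the proof.
\end{proof}

We also use the basic theory of coprime action; see \cite[Chapter 8]{ks}.

\begin{lemma}\label{l:coprime}
Let an involution $z$ act on a group $N$ of odd order, and let $\pi$ be a set of primes.
\begin{enumerate}
\item Every $z$-invariant $\pi$-subgroup of $N$ lies in a $z$-invariant Hall $\pi$-subgroup, and the $z$-invariant Hall $\pi$-subgroups are conjugate under $C_N(z)$. Consequently, if $H$ is one of them, then $C_H(z)$ is a Hall $\pi$-subgroup of $C_N(z)$.
\item If $z$ centralizes $F(N)$, then $z$ centralizes $N$.
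\item If $C_N(z)=1$, then $N$ is abelian and is inverted by $z$.
\end{enumerate}
\end{lemma}

\subsection{Hypothesis}\label{s:hypothesis}

In view of Theorem \ref{t:wagner}, we work from now on in the following setting.

\begin{hypothesis}
$G$ is a transitive group of automorphisms of a projective plane $\spaceP$ of order $x$, the group $G$ contains no non-trivial perspectivity, and $S$ is a Sylow $2$-subgroup of $G$.
\end{hypothesis}

By Lemma \ref{l:fourgroup}, $S$ contains no four-group, so it is cyclic or generalized quaternion. If $S\neq1$, we write $z$ for its unique involution and put $C=C_G(z)$. In that case Lemma \ref{l:classical}(4) shows that $x=u^2$ and that $\spaceB=\Fix(z)$ is a subplane of order $u$.

\section{$G$ has even order}\label{s:even}

This section treats the cyclic and the quaternion case together. Its aim is the following proposition.

\begin{proposition}\label{p:even}
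Assume the hypothesis of Section \ref{s:hypothesis}, with $S\neq 1$. Then $G=A\rtimes C$, where $A$ is a semiregular abelian group of order $u^2-u+1$ which is inverted by $z$. Each orbit of $A$ contains exactly one point of $\spaceB$, and $C/\langle z\rangle$ acts faithfully and transitively on $\spaceB$.
\end{proposition}

Put $N=O(G)$, so that $G=NC$ by Lemma \ref{l:brauersuzuki}. Let $K$ be the point-wise stabilizer of $\spaceB$ in $G$, and let $\sigma$ be the set of primes dividing $u^2-u+1$. Note that $u^2+u+1$ is a $\sigma'$-number.

\begin{lemma}\label{l:orbits}
Let $M$ be a normal subgroup of $G$ of odd order with $G=MC$, and let $\Omega$ be an orbit of $M$. Then $|\Omega\cap\spaceB|$ divides $u^2+u+1$,
$$|\Omega|=(u^2-u+1)\,|\Omega\cap\spaceB|,$$
and $C_M(z)$ is transitive on $\Omega\cap\spaceB$.
\end{lemma}
\begin{proof}
The group $C$ preserves $\spaceB$ and permutes the orbits of $M$ transitively. If there are $b$ orbits, then $|\Omega|=v/b$ and $|\Omega\cap\spaceB|=(u^2+u+1)/b$. This gives the first two statements.

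Suppose that $\alpha$ and $\alpha g$ lie in $\Omega\cap\spaceB$, with $g\in M$. The involutions $z$ and $gzg^{-1}$ both lie in $(M\langle z\rangle)_\alpha=M_\alpha\langle z\rangle$. By Sylow's theorem, $gzg^{-1}=w^{-1}zw$ for some $w\in M_\alpha$. Then $wg\in C_M(z)$ and $\alpha wg=\alpha g$.
\end{proof}

\begin{lemma}\label{l:hall}
Every $z$-invariant Hall $\sigma'$-subgroup $H$ of $N$ preserves $\spaceB$. In particular $[H,z]\leq K$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a point of $\spaceB$ and put $\Omega=\alpha N$. By Lemma \ref{l:coprime}(1), some $z$-invariant Hall $\sigma'$-subgroup $H_1$ of $N$ contains a Hall $\sigma'$-subgroup of $N_\alpha$. Then $|\alpha H_1|$ is the $\sigma'$-part of $|\Omega|$, which equals $|\Omega\cap\spaceB|$ by Lemma \ref{l:orbits}.

The group $C_N(z)$ is transitive on $\Omega\cap\spaceB$, and the size of this set is a $\sigma'$-number. So the Hall $\sigma'$-subgroup $C_{H_1}(z)$ of $C_N(z)$ is transitive on it too. Thus $\alpha H_1\supseteq\Omega\cap\spaceB$, and comparing sizes gives $\alpha H_1=\Omega\cap\spaceB$.

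Since $H$ is conjugate to $H_1$ under $C_N(z)$, it also preserves $\Omega\cap\spaceB$. As $\alpha$ was arbitrary, $H$ preserves $\spaceB$. The last statement follows because $z$ acts trivially on $\spaceB$.
\end{proof}

\begin{lemma}\label{l:kernel}
$K=\langle z\rangle$.
\end{lemma}
\begin{proof}
Put $X=O_{\sigma'}(N)$. This group is normal in $G$ and lies in every Hall $\sigma'$-subgroup of $N$. By Lemma \ref{l:hall}, it has an orbit inside $\spaceB$, and its subgroup $[X,z]$ acts trivially on that orbit. Lemma \ref{l:faithful} gives $[X,z]=1$.

If $F(N)\leq X$, then $z$ centralizes $N$ by Lemma \ref{l:coprime}(2). But then $G=C$ preserves $\spaceB$, contrary to transitivity. Hence $O_t(N)\neq1$ for some $t\in\sigma$. The group $V=Z(O_t(N))$ is normal in $G$, so it is semiregular by Lemma \ref{l:faithful}. Its order is a power of $t$ dividing $v$, and therefore divides $u^2-u+1$. Corollary \ref{c:kernel} now shows that $|K|\leq2$.
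\end{proof}

\begin{proof}[Proof of Proposition \ref{p:even}]
Write $N=HJ$, where $H$ is a $z$-invariant Hall $\sigma'$-subgroup and $J$ is a $z$-invariant Hall $\sigma$-subgroup. By Lemmas \ref{l:hall} and \ref{l:kernel} we have $[H,z]\leq N\cap\langle z\rangle=1$. So $H\leq C$ and $G=CJ$.

Let $A=[G,z]$, a normal subgroup of $G$. For $c\in C$ and $j\in J$ we have $[cj,z]=[j,z]\in J$. Hence $A\leq J$, and $A$ is a $\sigma$-group. Since $A\langle z\rangle$ is normal in $G$, the Frattini argument gives $G=AC$.

We may therefore apply Lemma \ref{l:orbits} to an orbit $\Omega$ of $A$. The number $|\Omega\cap\spaceB|$ divides both the $\sigma$-number $|\Omega|$ and the $\sigma'$-number $u^2+u+1$. Thus $|\Omega\cap\spaceB|=1$ and $|\Omega|=u^2-u+1$.

The group $C_A(z)$ preserves each of the sets $\Omega\cap\spaceB$, so it fixes $\spaceB$ point-wise. By Lemma \ref{l:kernel}, $C_A(z)=1$. Hence $G=A\rtimes C$ and, by Lemma \ref{l:coprime}(3), $A$ is abelian and inverted by $z$. It is semiregular by Lemma \ref{l:faithful}, so $|A|=u^2-u+1$.

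Finally, $C$ is transitive on the set of orbits of $A$, and so on the points of $\spaceB$. The kernel of this action is $K=\langle z\rangle$.
\end{proof}

\section{$S$ is generalized quaternion}\label{s:quaternion}

Here we show that this case does not occur, and we deduce Theorem A.

\begin{proposition}\label{p:quaternion}
Under the hypothesis of Section \ref{s:hypothesis}, $S$ is cyclic.
\end{proposition}
\begin{proof}
Suppose that $S$ is generalized quaternion. Then $\overline C=C/\langle z\rangle$ has the dihedral Sylow $2$-subgroup $S/\langle z\rangle$, where we count the four-group as dihedral. In particular $\overline C$ contains a four-group. By Proposition \ref{p:even}, $\overline C$ is a transitive group of automorphisms of $\spaceB$. Lemma \ref{l:fourgroup}, applied to $\spaceB$, shows that $u$ is a prime power and $\overline C\geq PSL(3,u)$. So every $2$-subgroup of $PSL(3,u)$ is cyclic or dihedral.

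If $u$ is odd, then $PSL(3,u)$ contains $SL(2,u)$, and hence a quaternion group of order $8$. This is impossible. If $u$ is even, then the elations with a given axis form an elementary abelian group of order $u^2$, which forces $u=2$. In that case $|A|=3$. As $z$ is a square in $S$, it centralizes $A$. But $z$ inverts $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $G$ contains a non-trivial perspectivity, then the first case holds by Theorem \ref{t:wagner}. Otherwise $S$ is cyclic by Proposition \ref{p:quaternion}. Burnside's theorem gives $G=O(G)\rtimes S$, so $G$ is soluble. The number of orbits of $O(G)$ divides both $|S|$ and the odd number $v$. Hence $O(G)$ is transitive.
\end{proof}

\section{$S$ is cyclic and non-trivial}\label{s:cyclic}

We now prove Theorem B. The group $G$ in that theorem is soluble, so it contains no non-trivial perspectivity by Theorem \ref{t:wagner}. Proposition \ref{p:even} therefore applies. It gives part 3, and all of part 1 except for the statement that the orbits are arcs.

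\medskip
\noindent{\it Part 2.} Every involution of $G$ is conjugate to $z$. Since $G=CA$ and $C_A(z)=1$, the involutions are the $u^2-u+1$ distinct elements $z^a$ with $a\in A$, and they make up the coset $zA$. The product of two distinct involutions is thus a non-trivial element of $A$, and it fixes no point and no line. So the subplanes fixed by the involutions are pairwise disjoint. Together they contain $(u^2-u+1)(u^2+u+1)=v$ points and the same number of lines.

\medskip
\noindent{\it Part 1.} Suppose that three points of an orbit of $A$ lie on a line $\linel$. After applying an element of $A$, we may take them to be $\alpha$, $\alpha a$ and $\alpha b$, with $\alpha$ in $\spaceB$ and $a,b\in A$. The involution $za$ interchanges $\alpha$ and $\alpha a$, so it fixes $\linel$. Likewise $zb$ fixes $\linel$. This contradicts part 2.

\medskip
\noindent{\it Part 4.} Let $\alpha$ be a point fixed by $S$. The group $G_\alpha$ has a normal $2$-complement, so for the last assertion it is enough to show that $G_\alpha$ normalizes $S$. By part 2, $z$ is the only involution of $G_\alpha$, so $G_\alpha\leq C$. We also have $N_G(S)\leq C$.

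We argue by induction on $k$. If $k=1$, then $N_G(S)=C$ and the result follows from part 3. If $k>1$, then $\overline C=C/\langle z\rangle$ is a transitive group of automorphisms of $\spaceB$, with cyclic Sylow $2$-subgroup $\overline S=S/\langle z\rangle$ of order $2^{k-1}$. The fixed set of $\overline S$ in $\spaceB$ is $\Fix(S)$. By induction it is a subplane of order $m$, where $u=m^{2^{k-1}}$, and
$$N_{\overline C}(\overline S)/\overline S\cong N_G(S)/S$$
acts faithfully and transitively on it. Again by induction, $G_\alpha/\langle z\rangle$ normalizes $\overline S$, so $G_\alpha$ normalizes $S$. This completes the proof of Theorem B.

\section{$G$ has odd order}\label{s:odd}

When $|G|$ is odd we no longer have the subgroup $A$, and Theorem C needs a different argument. We prove the following.

\begin{proposition}\label{p:odd}
A transitive group of odd order contains no Baer automorphism.
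\end{proposition}

\subsection{Subgroups normalized by a Baer automorphism}

The lemma in this subsection holds in any projective plane of square order.

\begin{lemma}\label{l:tgroup}
Let $g$ be a Baer automorphism of odd prime order of a plane of order $u^2$, and let $t>3$ be a prime dividing $u^2-u+1$. Then every $t$-group $T$ of automorphisms which is normalized by $g$ fixes a point.
\end{lemma}
\begin{proof}
By Lemma \ref{l:baer}, $u\geq3$. The multiplicative order of $u$ modulo $t$ is $6$, so $u\not\equiv u^2$, and neither $u$ nor $u^2$ is congruent to $0$ or $\pm1$ modulo $t$. We will use the following remark.

\begin{quote}
$(*)$ Let a $t$-group act on a plane of order $n\not\equiv0,\pm1\pmod t$, fixing a point or a line. Then its fixed set is a subplane whose order is congruent to $n$ modulo $t$.
\end{quote}

Indeed, the number of fixed lines through a fixed point is congruent to $n+1$ modulo $t$, and so is at least $3$. The same holds for the number of fixed points on a fixed line, and $(*)$ follows.

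We prove the lemma by induction on $u$, and we may assume that $T\neq1$. Let $V$ be a minimal non-trivial $g$-invariant subgroup of $Z(T)$. Put
$$\spaceB=\Fix(g),\qquad \spaceQ=\Fix(V),\qquad \spaceD=\spaceB\cap\spaceQ.$$
By minimality, $C_V(g)=1$ or $C_V(g)=V$.

Suppose first that $C_V(g)=1$, and take $1\neq a\in V$. Then $V\leq\langle g,a\rangle$, so every point or line of $\spaceB$ fixed by $a$ belongs to $\spaceD$. By Theorem \ref{t:framework}, with $K=\langle g\rangle$, every point of $\spaceB$ outside $\spaceD$ lies on a line of $\spaceD$. In particular $\spaceD$ is not empty. By $(*)$, $\spaceQ$ is a subplane of order $m\equiv u^2\pmod t$. It is proper, so $m\leq u$, and the congruence gives $m<u$.

It follows that $\spaceD$ does not contain $u+1$ concurrent lines. By Lemma \ref{l:cover}, applied in $\spaceB$, the set $\spaceD$ is a subplane of order $\sqrt u$. As $m<u$, Lemma \ref{l:classical}(3) shows that $\spaceD$ is not a proper subplane of $\spaceQ$. So $m=\sqrt u$ and $u=m^2\equiv u^4\pmod t$. This is impossible, since $u$ has order $6$ modulo $t$.

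Therefore $g$ centralizes $V$, and $V$ acts on $\spaceB$. As $t$ does not divide $u^2+u+1$, the group $V$ fixes a point of $\spaceB$. By $(*)$, $\spaceD$ is a subplane of order $y\equiv u\pmod t$, and $\spaceQ$ is a subplane of order $m\equiv u^2\pmod t$. In particular $\spaceD$ is a proper subplane of $\spaceQ$.

The group $T\langle g\rangle$ normalizes $V$, so it acts on $\spaceQ$. If $\beta$ is a point of $\spaceQ$ outside $\spaceD$, then the line joining $\beta$ and $\beta g$ belongs to $\spaceQ$, and it belongs to $\spaceB$ by Lemma \ref{l:baer}. Lemma \ref{l:cover} now shows that $m=y^2$. Thus $g$ induces a Baer automorphism of odd prime order on $\spaceQ$. Moreover $t$ divides $y^2-y+1$, and $y<u$ because $V\neq 1$. By induction, the group induced by $T$ on $\spaceQ$ fixes a point.
\end{proof}

\subsection{Proof of Proposition \ref{p:odd}}

Suppose that $G$ is transitive of odd order, that $x=u^2$, and that $G$ contains a Baer automorphism $g$. Replacing $g$ by a power, we may assume that it has prime order $q$. By Lemma \ref{l:baer}, $q$ divides $u(u-1)$. Hence $u\geq3$, and $v=u^4+u^2+1$ is congruent to $1$ or $3$ modulo $q$. So $q$ can divide $v$ only if $q=3$. We will find a subgroup $T$ which contradicts Lemma \ref{l:tgroup}.

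\medskip
\noindent{\it Step 1: $g$ centralizes a non-trivial semiregular normal $p$-subgroup, for some $p\geq7$.}

If $F(G)$ were a $3$-group, then its orbits would have size $3$, since $9$ does not divide $v$. Lemma \ref{l:faithful} would give $|F(G)|=3$, and so $|G|\leq 6$, which is absurd. Thus $O_p(G)\neq1$ for some prime $p\neq3$. Put $Z=Z(O_p(G))$. This group is semiregular by Lemma \ref{l:faithful}, so $p$ divides $v$. Hence $p\geq7$ and $p\neq q$.

By coprime action, $Z=C_Z(g)\times[Z,g]$. Theorem \ref{t:framework}, with $K=\langle g\rangle$ and $V=[Z,g]$, shows that every element of $[Z,g]$ fixes a point. So $[Z,g]=1$.

\medskip
\noindent{\it Step 2: a normal subgroup with long orbits.}

Let $\alpha$ be a point fixed by $g$. Choose a normal subgroup $R$ of $G$ which is maximal subject to the conditions that $Z\leq R\leq C_G(Z)$ and that $R_\alpha$ is a (possibly trivial) $p$-group. Since $g\in C_G(Z)_\alpha$, we have $R\neq C_G(Z)$. Let $L/R$ be a minimal normal subgroup of $G/R$ with $L\leq C_G(Z)$. It is an $s$-group for some odd prime $s$. By the choice of $R$, the group $L_\alpha$ is not a $p$-group. Therefore $s\neq p$ and $|L_\alpha:R_\alpha|\geq3$.

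We count the pairs $(\beta,h)$ in which $h\in L\setminus R$ fixes the point $\beta$. This refines an averaging argument of Gill \cite[Section 2]{gill06}. The number of pairs is
$$v\,(|L_\alpha|-|R_\alpha|)\geq\tfrac23\,v\,|L_\alpha|.$$
Let $h\in L\setminus R$. Distinct elements of the coset $hZ$ have no common fixed point, because $Z$ is semiregular. Since $Z$ is central in $L$, every element of $hZ$ has $|Z|$-th power equal to $h^{|Z|}$, and this is non-trivial because $s\neq p$. So the coset $hZ$ accounts for no more pairs than $h^{|Z|}$ has fixed points, that is, for at most $u^2+u+1$ pairs. There are at most $|L|/7$ cosets. Writing $d=|L:L_\alpha|$, we obtain
$$d\geq\tfrac{14}{3}\,(u^2-u+1).$$

\medskip
\noindent{\it Step 3: some prime $t>3$ divides both $d$ and $u^2-u+1$.}

Suppose not. We know that $d$ divides $v$. If $3$ does not divide $u^2-u+1$, then $d\leq u^2+u+1$, and Step 2 gives $11u^2-17u+11\leq0$, which is false. If $3$ divides $u^2-u+1$, then $u\equiv2\pmod 3$, so $u\geq5$. In this case $d\leq3(u^2+u+1)$, and Step 2 gives $5u^2-23u+5\leq0$, which is again false.

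\medskip
\noindent{\it Step 4: the contradiction.}

The prime $t$ divides $v$ and exceeds $3$, so $t\neq q$. Put $M=R$ if $s=q$, and $M=L$ otherwise. Then $M$ is normal in $G$, it contains a Sylow $t$-subgroup of $L$, and $q$ does not divide $|M_\alpha|$. As $|M:M_\alpha|$ divides $v$, a Sylow $q$-subgroup of $M$ has order $1$ or $3$. By Burnside's theorem, $M$ has a normal $q$-complement $M_0$, and $M_0$ is normal in $G$.

The number of Sylow $t$-subgroups of $M_0$ is prime to $q$, so $g$ normalizes one of them, say $T$. This is a Sylow $t$-subgroup of $L$, and it fixes a point by Lemma \ref{l:tgroup}. All orbits of $L$ have size $d$, so $t$ does not divide $d$. This contradicts Step 3 and proves Proposition \ref{p:odd}.

\subsection{Proof of Theorem C}

Let $\spaceP$ be a transitive plane of order $u^2$, let $G$ be its full automorphism group, and let $K$ be the point-wise stabilizer of a Baer subplane.

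If $\spaceP$ is Desarguesian, then we coordinatize it using a quadrangle of the subplane. The group $K$ becomes a group of automorphisms of $GF(u^2)$ fixing $GF(u)$ element-wise, so $|K|\leq2$.

If $\spaceP$ is not Desarguesian, then the hypothesis of Section \ref{s:hypothesis} holds by Theorem \ref{t:wagner}. When $|G|$ is even, $K$ normalizes the subgroup $A$ of Proposition \ref{p:even}, and Corollary \ref{c:kernel} gives $|K|\leq2$. When $|G|$ is odd, $K=1$ by Proposition \ref{p:odd}. This establishes Theorem C.

\end{document}
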